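\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{assumption}[theo]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\DD}{\mathscr{D}}
\allowdisplaybreaks

\title{PageRank on the directed configuration model\\ for every damping factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study PageRank on the directed configuration model with arbitrarily dependent in-degrees and out-degrees. We show that the empirical distribution of the ranks converges in the Wasserstein metric of any order $p\ge1$, uniformly in the damping factor $c$. The range of $c$ is all of $[0,1]$ when vertices of out-degree one are negligible. Otherwise it is given by $n(1-c)^p\to\infty$, which cannot be improved in general. For $p>1$ our moment condition is necessary and sufficient. For $p=1$ it is a condition of Kesten--Stigum type, which is necessary for graphs with bounded entropy and no dangling vertices. We also prove the power-law hypothesis on the finite graph, up to constant factors and up to the largest rank, for every tail index $\alpha>1$.
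\end{abstract}

\section{Introduction}

The PageRank of a vertex \cite{BP} is the fraction of time spent there by a surfer who follows a random outbound edge with probability $c$, the \emph{damping factor}, and otherwise restarts from a given distribution. Much of its probabilistic analysis is motivated by the \emph{power-law hypothesis}, according to which the ranks inherit the tail index of the in-degrees. The hypothesis was first studied on trees \cite{VL,JO}. Limit theorems then linked these trees to the directed configuration model (DCM) \cite{CLO}, to inhomogeneous random digraphs \cite{LO}, and to locally convergent graphs \cite{GHL}.

Our starting point is the main theorem of Olvera-Cravioto \cite{O}. It assumes only convergence of the degree distribution and its first moments, and allows the two degrees of a vertex to be dependent. It shows that, for fixed $c<1$, the rank of a random vertex converges in the Wasserstein metric $d_1$ to a random sum of solutions of a branching fixed-point equation. Fraiman, Lin and Olvera-Cravioto \cite{FLO} extended this to general recursions on the realized graph. Their $d_p$ theory requires an $\ell_p$ operator bound, which PageRank satisfies only for $p=1$.

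These proofs discard paths longer than $k$ at a cost of order $c^k$ in $\ell_1$. This says nothing about higher moments, and nothing as $c\to1$. The endpoint $c=1$, the stationary distribution of the random walk, has been treated separately. Bordenave, Caputo and Salez \cite{BCS} proved $d_1$ approximation for bounded degrees. Cai, Caputo, Perarnau and Quattropani \cite{CCPQ} allowed in-degrees with bounded $(2+\eta)$th moment, with out-degrees between $2$ and a constant. In that setting they also proved a finite-graph power law for tail indices $\alpha>2$, up to factors $n^{\pm\epsilon}$. The index they quote for the Web is about $1.1$.

We make three contributions. First, Theorem~\ref{T.Main} gives convergence in $d_p$ for every $p\ge1$, uniformly in $c$, with no condition on the out-degrees beyond their first moment. It includes the stationary distribution of graphs whose in-degrees have infinite variance. Second, Theorem~\ref{T.Converse} shows that the moment condition and the range of $c$ are optimal. Third, Theorem~\ref{T.Power} finds the order of the $j$th largest rank for every $\alpha>1$.

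The main tool is a second moment bound for the resolvent of the walk, weighted by its characteristic polynomial. It holds for every degree sequence, and interpolation turns it into exponential decay in every $\ell_p$. Several ingredients come from earlier work. Treating the characteristic polynomial as a random analytic function is the method of \cite{BCG,Coste,CLZ}. Exterior powers of the standard representation were used for expected characteristic polynomials in \cite{HPS}. Revealing the graph along several walks is a device of \cite{BCS,CCPQ}. The parameter $\rho$ in \eqref{eq:rho} is the one that governs the second eigenvalue in \cite{Coste2,BZ}.

Section~\ref{S.Model} describes the model. Section~\ref{S.PR} defines the limit and states the convergence theorem and its converses. Section~\ref{S.Power} concerns the power law, and Section~\ref{S.Proofs} contains the proofs.

\section{The directed random graph model}\label{S.Model}

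For each $n$, vertex $i\in\{1,\dots,n\}$ has an in-degree $D_i^-$, an out-degree $D_i^+$ and a personalization value $Q_i\ge0$, with
$$L:=\sum_iD_i^-=\sum_iD_i^+,\qquad \sum_iQ_i=n.$$
These numbers are deterministic and may depend on $n$. Give vertex $i$ a set of $D_i^+$ outbound half-edges, called \emph{tails}, and $D_i^-$ inbound half-edges, called \emph{heads}. The DCM is the multigraph obtained by pairing tails with heads uniformly at random. A vertex with $D_i^+=0$ is \emph{dangling}.

Random sequences can be handled by conditioning and passing to almost surely convergent subsequences. One example is the rank-one inhomogeneous digraph with independent Poisson edge multiplicities, loops included, which is a DCM given its degrees.

\section{PageRank for all damping factors}\label{S.PR}

Let $M_{ij}$ be the number of edges from $i$ to $j$, divided by $D_i^+\vee1$. Let ${\bf Q}=(Q_1,\dots,Q_n)$, and let $\bar M$ be the stochastic matrix obtained by replacing the zero rows of $M$ by ${\bf Q}/n$. The scale-free PageRank vector is
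$${\bf R}(c)=(1-c)\sum_{k\ge0}c^k{\bf Q}\bar M^k\quad(0\le c<1),\qquad {\bf R}(1)=\lim_{c\uparrow1}{\bf R}(c).$$
For $c<1$ this is the multiple of ${\bf Q}(I-cM)^{-1}$ whose coordinates average to one. The vector ${\bf R}(1)/n$ is a stationary distribution of $\bar M$. We write $H_{n,c}$ for the empirical distribution of the coordinates of ${\bf R}(c)$, and $d_p$ for the Wasserstein metric of order $p$.

\subsection{The limiting distribution}

\begin{assumption}\label{A}
The empirical distribution $F_n$ of $(D_i^-,D_i^+,Q_i)$ converges in $d_1$ to the law of a vector $(\DD^-,\DD^+,Q)$, and $\nu:=E[Q1(\DD^+\ge1)]>0$.
\end{assumption}

Put $m=E[\DD^+]=E[\DD^-]$ and
$$\delta=\frac{E[\DD^-1(\DD^+=0)]}{m},\qquad \mu=\frac{E[\DD^-1(\DD^+=1)]}{m}.$$
Let $\nu_n,\delta_n,\mu_n$ be the same quantities computed from $F_n$. They converge to $\nu,\delta,\mu$.

Let $(\mathcal N,\mathcal D,\mathcal Q)$ have the law of $(\DD^-,\DD^+,Q)$ biased by $\DD^+$. Take a Galton--Watson tree whose nodes carry i.i.d.\ copies of this vector, with $\mathcal N$ the number of children. On this tree define
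$$X_c^{(0)}=1,\qquad X_c^{(k+1)}=(1-c+c\delta)\frac{m\mathcal Q}{\nu\mathcal D}+\frac c{\mathcal D}\sum_{j=1}^{\mathcal N}X^{(k)}_{c,j},$$
where $X^{(k)}_{c,j}$ is computed on the subtree of the $j$th child. Since $E[\mathcal Q/\mathcal D]=\nu/m$ and $E[\mathcal N/\mathcal D]=1-\delta$, this is a nonnegative martingale in $k$ with mean one. Call its almost sure limit $X_c$, and let $H_c$ be the law of
\begin{equation}\label{eq:limit}
\mathcal R^*_c=\kappa_cQ+\frac{1-\kappa_c}{m}\sum_{j=1}^{\DD^-}X_{c,j},\qquad \kappa_c=\frac{1-c+c\delta}{1-c+c\delta+c\nu}.
\end{equation}
Here the $X_{c,j}$ are i.i.d.\ copies of $X_c$, independent of $(\DD^-,Q)$. For $c<1$, this is the limit in \cite{O} with constant weights $c$ and personalization $\kappa_cQ$.

Let $\xi$ be a uniformly chosen vertex. Our moment conditions are the following, where uniform integrability is over $n$.
\begin{itemize}
\item[$(U_p)$] For $p>1$: the variables $(D_\xi^-)^p+Q_\xi^p$ are uniformly integrable.
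\item[$(U_1)$] Either $\delta>0$, or the variables
$D_\xi^-\log^+(D_\xi^-/D_\xi^+)1(D_\xi^+\ge1)+\delta_nQ_\xi\log^+Q_\xi$
are uniformly integrable.
\end{itemize}

\begin{theo}\label{T.Main}
Suppose Assumption~\ref{A} and $(U_p)$ hold for some $p\ge1$. Let $c_n\in[0,1]$, and suppose one of the following holds:
\begin{itemize}
\item[i)] $\sup_nc_n<1$;
\item[ii)] $\mu<1$ and $n(1-c_n)^p\to\infty$;
\item[iii)] $\mu=0$, with no restriction on $c_n$.
\end{itemize}
Then
$$\sup_{0\le c\le c_n}d_p(H_{n,c},H_c)\xrightarrow{P}0,\qquad n\to\infty.$$
In case (i) with $p=1$, condition $(U_1)$ is not needed.
\end{theo}

The theorem extends to the signed, vertex-dependent weights of \cite{O}.

\begin{cor}\label{C.Gen}
Let $Q_i\in\mathbb R$ and $|\zeta_i|\le c<1$. Suppose the empirical distribution of $(D_i^-,D_i^+,Q_i,\zeta_i)$ converges in $d_1$, with $m>0$, and that $(D_\xi^-)^p+|Q_\xi|^p$ is uniformly integrable for some $p\ge1$. Then the empirical distribution of ${\bf Q}(I-\operatorname{diag}(\zeta)M)^{-1}$ converges in $d_p$, in probability, to the law of the limit $\mathcal R^*$ of \cite{O}.
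\end{cor}

For $p=1$, averaging over the graph recovers the DCM part of the main theorem of \cite{O}. The next result gives converses to Theorem~\ref{T.Main}.

\begin{theo}\label{T.Converse}
Suppose Assumption~\ref{A} holds.
\begin{itemize}
\item[a)] Let $p>1$. If $d_p(H_{n,c},H_c)\xrightarrow{P}0$ for a single $c\in(0,1)$, then $(U_p)$ holds.
\item[b)] Suppose there are no dangling vertices and the entropy is bounded, that is, $\sup_nE[D_\xi^-\log D_\xi^+]<\infty$. If $\sup_{0\le c\le1}d_1(H_{n,c},H_c)\xrightarrow{P}0$, then $(U_1)$ holds.
\item[c)] Suppose $(U_p)$ holds, $\delta>0$, and $P(\DD^+=1,\DD^-\ge1,Q>0)>0$. If $\sup_{c\le c_n}d_p(H_{n,c},H_c)\xrightarrow{P}0$, then $n(1-c_n)^p\to\infty$.
\end{itemize}
\end{theo}

\begin{remark}
Suppose all out-degrees are at least two. For $p>1$, uniform $d_p$ convergence on $[0,1]$ is then equivalent to $(U_p)$. For $p=1$ and bounded entropy, it is equivalent to uniform integrability of $D_\xi^-\log^+(D_\xi^-/D_\xi^+)$. This is a uniform version of Biggins' condition \cite{Big} for the martingale $X_1^{(k)}$.

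We do not determine the exact condition for $p=1$ when the entropy is unbounded, or when dangling vertices are present but $\delta=0$. We also do not treat the general inhomogeneous digraphs of \cite{O}.
\end{remark}

\section{The power-law behavior of PageRank}\label{S.Power}

The tail asymptotics in \cite{O} describe the limit, so they do not reach thresholds that grow with $n$. The next theorem does. Write $R_{(j)}(c)$ and $D^-_{(j)}$ for the $j$th largest rank and in-degree.

\begin{theo}\label{T.Power}
Suppose Assumption~\ref{A} holds, and $P(D_\xi^-+Q_\xi>t)\le C_0t^{-\alpha}$ for all $n$ and $t\ge1$, where $\alpha>1$. Let $\theta\in(0,1)$, or let $\theta=1$ and $\mu=0$. For any sequence $j=j_n\in\{1,\dots,n\}$:
\begin{itemize}
\item[a)] The variables $(j/n)^{1/\alpha}\sup_{c\le\theta}R_{(j)}(c)$ are tight.
\item[b)] If $j=o(n)$ and $D^-_{(2j)}\ge c_0(n/j)^{1/\alpha}$ for some $c_0>0$, then for every $c_1\in(0,\theta]$ the variables $(n/j)^{1/\alpha}/\inf_{c_1\le c\le\theta}R_{(j)}(c)$ are tight.
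\end{itemize}
\end{theo}

For $j=1$, the largest rank is of the order of the largest in-degree. The general upper bound in \cite{CCPQ} has an extra factor $\log n$, and the authors ask whether it is needed when the largest in-degree grows quickly. For these power-law sequences it is not.

\section{Proofs}\label{S.Proofs}

Vectors are rows, except for test vectors $h$, which are columns. We write $\av u$ for the average of the coordinates of $u$. The norms $\|\cdot\|_p$ are not normalized, and $\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm. We use the standard fact that $d_p$ convergence is equivalent to weak convergence together with uniform integrability of $p$th powers \cite[Theorem~6.9]{Vil}.

\subsection{The surfer on half-edges}

Label both the tails and the heads by $\{1,\dots,L\}$, and let $v(e)$ be the vertex of tail $e$. Let $S$ be the uniform permutation matrix that takes tails to heads, and let $J$ be the $L\times n$ incidence matrix of heads and vertices. Put
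$$q(e)=\frac{L}{n\nu_n}\cdot\frac{Q_{v(e)}}{D^+_{v(e)}},\qquad\text{so that }\av q=1.$$
Let $B^\circ(f,e)=1/D_i^+$ if head $f$ and tail $e$ belong to the same vertex $i$, and $B^\circ(f,e)=0$ otherwise. Replacing the zero rows of $B^\circ$ by $q/L$ gives a stochastic matrix $B$. Its column sums are
$$b(e):=(\one B)(e)=D^-_{v(e)}/D^+_{v(e)}+\delta_nq(e).$$
Assumption~\ref{A} implies that $b$ and $q$ are uniformly integrable over the tails. In particular $\max b+\max q=o(L)$. It also gives
\begin{equation}\label{eq:rho}
\frac{\|B\|_{\HS}^2}{L}\longrightarrow\rho:=\frac1mE\Big[\frac{\DD^-}{\DD^+}1(\DD^+\ge1)\Big]\le\frac{1+\mu}2 .
\end{equation}

Define $B_c=cB+(1-c)\one^Tq/L$, $K=SB$ and $K_c=SB_c$. The space $V=\{s\in\mathbb C^L:\av s=0\}$ is invariant under $S$ and under every stochastic matrix, and $K_c=cK$ on $V$. For $c<1$, let $x(c)$ be the solution of $x=xK_c$ with $\av x=1$. Set
$$Y(c)=x(c)SJ,\qquad Y^{(k)}(c)=\one K_c^kSJ.$$
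Thus $Y^{(0)}$ is the vector ${\bf D}^-$ of in-degrees. Let $\delta_n(c)=L^{-1}\sum_{i:D_i^+=0}Y_i(c)$, and define $\delta_n^{(k)}(c)$ in the same way from $Y^{(k)}(c)$.

\begin{lemma}\label{L.Rep}
Let $c<1$, $a=1-c+c\delta_n(c)$ and $\kappa_n(c)=a/(a+c\nu_n)$. Then
\begin{align}
{\bf R}(c)&=\kappa_n(c){\bf Q}+(1-\kappa_n(c))\frac nLY(c),\label{eq:R}\\
x(c)-\one K_c^k&=\sum_{l\ge k}c^l\big(c(b-\one)+(1-c)(q-\one)\big)K^l.\label{eq:series}
\end{align}
\end{lemma}

\begin{proof}
The equation $x=xK_c$ reads $x=aq+cxSB^\circ$. Let ${\bf R}'$ be the right side of \eqref{eq:R}, so that $\av{{\bf R}'}=1$. Since $c\kappa_n\nu_n=(1-\kappa_n)a$,
$$c{\bf R}'M=\frac nL\big(c\kappa_n\nu_nq+c(1-\kappa_n)xSB^\circ\big)SJ=(1-\kappa_n)\frac nLY={\bf R}'-\kappa_n{\bf Q}.$$
Hence ${\bf R}'={\bf R}(c)$. For \eqref{eq:series}, telescope $\one K_c^{l+1}-\one K_c^l=(\one B_c-\one)K_c^l$.
\end{proof}

If $K|_V$ has spectral radius less than one, both identities extend to $c=1$ by continuity. Note also that $a+c\nu_n\ge\nu_n$.

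\subsection{Moment bounds for a permuted chain}

In this subsection $B$ is an \emph{arbitrary} stochastic $L\times L$ matrix and $K=SB$. Put
$$Z(z)=\det(I-zK|_V),\qquad \rho_B=\frac{\|B|_V\|_{\HS}^2}{L-1}.$$
Fix $r>1$ and $\epsilon\in(0,1)$ with $r\sqrt{\rho_B}\le1-\epsilon$, and let
$$\Omega=\Omega(r,\epsilon)=\Big\{\min_{|z|\le r}|Z(z)|\ge\epsilon\Big\}.$$
The constants $C,\gamma>0$ in this subsection depend only on $r$, $\epsilon$ and the exponent $p$.

\begin{lemma}\label{L.Det}
If $|z|^2\rho_B<1$, then $E|Z(z)|^2\le(1-|z|^2\rho_B)^{-1}$. Moreover, for all deterministic $s\in V$ and $h\in\mathbb C^L$, and all $k\ge0$,
\begin{equation}\label{eq:iso}
E\big[1_\Omega|sK^kSh|^2\big]\le Cr^{-2k}\frac{\|s\|_2^2\|h\|_2^2}{L}.
\end{equation}
\end{lemma}

\begin{proof}
Let $d=L-1$, and let $W$ be a linear operator on $V$. On $V$ we have
$$\det(I-SW)=\sum_{j=0}^d(-1)^j\tr(\Lambda^jS\,\Lambda^jW).$$
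The exterior powers $\Lambda^jV$, $0\le j\le d$, are irreducible and pairwise inequivalent representations of the symmetric group \cite[Proposition~3.12 and Exercise~4.6]{FH}. Also, $\|\Lambda^jW\|_{\HS}^2$ is the $j$th elementary symmetric polynomial in the squared singular values of $W$. Schur orthogonality and Maclaurin's inequality therefore give
\begin{equation}\label{eq:schur}
E|\det(I-SW)|^2=\sum_{j=0}^d\frac{\|\Lambda^jW\|_{\HS}^2}{\binom dj}\le\sum_{j\ge0}\Big(\frac{\|W\|_{\HS}^2}{d}\Big)^j.
\end{equation}
The first claim is the case $W=zB|_V$.

For the second, assume $s,h\ne0$ and let $g(z)=s(I-zK|_V)^{-1}Sh$. Take $|z|=r$, and take $w\in\mathbb C$ with $|w|\|s\|_2\|h\|_2=\epsilon\sqrt d/2$. Define $W$ by $yW=zyB+w(yh)s$. Then $\|W\|_{\HS}\le(1-\epsilon/2)\sqrt d$. The rank-one determinant formula gives
$$\det(I-SW)=Z(z)-w\,(Zg)(z),$$
where $Zg$ is a polynomial. Averaging \eqref{eq:schur} over the argument of $w$ yields $|w|^2E|(Zg)(z)|^2\le2/\epsilon$.

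On $\Omega$, the function $g$ is analytic near $\{|z|\le r\}$, has Taylor coefficients $sK^kSh$, and satisfies $|g|\le|Zg|/\epsilon$. Parseval's identity on the circle $|z|=r$ now gives \eqref{eq:iso}.
\end{proof}

For exponents above two we also need a crude estimate without cancellation.

\begin{lemma}\label{L.Crude}
Let $B'$ (of size $L\times L$) and $J'$ (with $L$ rows) be nonnegative matrices with row sums at most $1$ and column sums at most $\tau$. Let $x\ge0$, and let $N\ge2$ be an integer with $2N(k+1)\le L$. Then
$$E\|x(SB')^kSJ'\|_N^N\le C_N(k+1)^{3N}\sum_ex(e)\big(x(e)+\tau\av x\big)^{N-1}.$$
\end{lemma}

\begin{proof}
Consider a killed walk that starts at a tail and alternately crosses an edge and moves according to $B'$. After its $(k+1)$th edge it moves according to $J'$ and stops. The left side is a sum over starting tails $e_1,\dots,e_N$. The summand is $\prod_ix(e_i)$ times the probability that $N$ such walks, independent given $S$, survive and stop at the same point. At the cost of a factor $N$, restrict the sum to $x(e_i)\le x(e_1)$ for all $i$.

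Run the walks in turn, pairing each tail with a uniform unpaired head when it is first used. At least $L/2$ heads are always unpaired. Suppose the first $i-1$ walks stopped at $v$. Let $\mathcal E$ consist of $v$ and the tails they used, so $|\mathcal E|\le N(k+1)$. The admissible starting tails in $\mathcal E$ have total weight at most $N(k+1)x(e_1)$.

A walk started outside $\mathcal E$ must enter $\mathcal E$ to stop at $v$. Until it does, it visits only heads that it paired itself. Put $\varphi(f)=J'(f,v)+\sum_{e\in\mathcal E}B'(f,e)$, where the sum is over tails, so that $\sum_f\varphi(f)\le|\mathcal E|\tau$. The walk pairs at most $k+1$ heads. Each is visited at most $k+1$ times, and the conditional mean of $\varphi$ at each is at most $2|\mathcal E|\tau/L$. So the walk enters $\mathcal E$ with probability at most $2N(k+1)^3\tau/L$.

Each walk after the first thus contributes a factor of at most $2N(k+1)^3(x(e_1)+\tau\av x)$.
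\end{proof}

Let $J$ be any nonnegative $L\times n$ matrix with row sums one, and define
$$T_ku=(u-\av u\one)K^kSJ.$$
Let $h_a$ run over the columns of $B$ and of $J$. Write $\sigma_a$ for the sum of the entries of $h_a$, so that $\|h_a\|_2^2\le\sigma_a$.

\begin{prop}\label{P.Lp}
For deterministic $u\in\mathbb R^L$ and $k\ge0$,
\begin{align}
E[1_\Omega\|T_ku\|_p^p]&\le Ce^{-\gamma k}\|u\|_p^p,&&1<p\le2,\label{eq:low}\\
E[1_\Omega\|T_ku\|_p^p]&\le Ce^{-\gamma k}\Big(\|u\|_p^p+\av{u^2}^{p/2}\sum_a\sigma_a^{p-1/4}\Big),&&p>2.\label{eq:high}
\end{align}
If $u\ge0$ and $\av u\le1$, then also
\begin{equation}\label{eq:one}
E[1_\Omega\|T_ku\|_1]\le Cr^{-k/2}\sqrt{nL}+2\|u1(u>r^k)\|_1 .
\end{equation}
\end{prop}

\begin{proof}
Summing \eqref{eq:iso} over the columns of $J$, and using that stochastic matrices contract $\ell_1$, we get
\begin{equation}\label{eq:two}
E[1_\Omega\|T_ku\|_2^2]\le Cr^{-2k}\|u\|_2^2,\qquad \|T_ku\|_1\le2\|u\|_1 .
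\end{equation}
The Riesz--Thorin theorem, applied to $u\mapsto1_\Omega T_ku$, gives \eqref{eq:low}. For \eqref{eq:one}, split $u$ at the level $r^k$. The lower part has squared $\ell_2$ norm at most $r^kL$, so we apply the first bound in \eqref{eq:two} and Cauchy--Schwarz. For the upper part we apply the second bound.

Now let $p>2$. Normalize so that $\av{u^2}=1$, which gives $\|u\|_1\le L\le\|u\|_p^p$. Put $\eta=1/(5p)$ and $\lambda=r^{k/p}$, and fix an integer $N>p/\eta$. If $2N(k+1)>L$, then \eqref{eq:high} follows from \eqref{eq:two} and
$$\|T_ku\|_p^p\le(2L)^{p-2}\|T_ku\|_2^2.$$
Otherwise we bound $\int_0^\infty t^{p-1}G(t)\,dt$, where
$$G(t)=E\big[1_\Omega\#\{i:|(T_ku)_i|>3t\}\big].$$
By \eqref{eq:two}, the range $t\le\lambda$ contributes at most $Cr^{-2k}\lambda^{p-2}L\le Cr^{-k}L$.

For $t>\lambda$, let $u'=u1(|u|\le t/\lambda)$, $s=u'-\av{u'}\one$ and $\tau=t^{1-\eta}$. Write $B=B'+B''$ and $J=J'+J''$, where $B''$ and $J''$ contain the columns with $\sigma_a>\tau$. Decomposing according to the last use of such a column gives
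\begin{equation}\label{eq:split}
T_ku=T_k(u-u')+\Big(sK^kSJ''+\sum_{j<k}sK^jSB''(SB')^{k-1-j}SJ'\Big)+s(SB')^kSJ'.
\end{equation}
For each of these three terms we count the coordinates that exceed $t$ in absolute value.

By \eqref{eq:two}, the first term contributes at most
$$Cr^{-2k}\sum_eu(e)^2\int_0^{\lambda|u(e)|}t^{p-3}dt\le Cr^{-k}\|u\|_p^p.$$

The second term has $\ell_1$ norm at most $\sum_{j\le k}\sum_{a:\sigma_a>\tau}|sK^jSh_a|$. By \eqref{eq:iso} and $\|s\|_2^2\le L$, its expectation on $\Omega$ is at most $C\sum_{a:\sigma_a>\tau}\sqrt{\sigma_a}$. This term therefore contributes at most
$$C\sum_a\sqrt{\sigma_a}\int_\lambda^\infty t^{p-2}1(t^{1-\eta}<\sigma_a)\,dt\le C\lambda^{-\eta}\sum_{a:\sigma_a>1}\sigma_a^{\frac12+\frac{p-1+\eta}{1-\eta}}\le C\lambda^{-\eta}\sum_a\sigma_a^{p-1/4}.$$
The last step uses $\eta(p+1/4)\le1/4$.

For the third term, note that $|s|\le|u'|+1$. By Lemma~\ref{L.Crude}, the expected $N$th power of its $\ell_N$ norm is at most $C(k+1)^{3N}(\|u'\|_N^N+L\tau^N)$. It contributes at most
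$$C(k+1)^{3N}\int_\lambda^\infty t^{p-1-N}\big(\|u'\|_N^N+Lt^{(1-\eta)N}\big)dt\le C(k+1)^{3N}\big(\lambda^{p-N}\|u\|_p^p+\lambda^{p-\eta N}L\big).$$
All these bounds decay exponentially in $k$, which proves \eqref{eq:high}.
\end{proof}

\subsection{Zeros of the characteristic polynomial}

We return to the matrices of the DCM. Call a directed cycle, possibly a loop, \emph{closed} if all its vertices have out-degree one. Let $\mathcal A_n$ be the event that there is no closed cycle. Then
\begin{equation}\label{eq:acyclic}
P(\mathcal A_n)=1-\mu_n .
\end{equation}
To see this, let $\tilde B$ keep only the rows of $B$ indexed by heads of vertices of out-degree one. Then $S\tilde B$ is the matrix of a partial map whose cycles are the closed cycles, so $\det(I-S\tilde B)=1_{\mathcal A_n}$. Each principal minor of $S\tilde B$ of order at least two has mean zero, because swapping two rows of $S$ preserves its law. Hence $P(\mathcal A_n)=1-E\tr(S\tilde B)=1-\mu_n$.

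Fix $\theta\in(0,1]$. We work in one of two settings:
\begin{itemize}
\item[(I)] $\theta<1$, and $P^*=P$;
\item[(II)] $\theta=1$, $\mu<1$, and $P^*=P(\,\cdot\mid\mathcal A_n)$.
\end{itemize}
In both, $P^*\le CP$ for large $n$. From now on $Z$, $\Omega$ and $T_k$ are those of the previous subsection for the matrix $B_\theta$. Thus
$$T_ku=\theta^k(u-\av u\one)K^kSJ,$$
and the column sums $\sigma_a$ are bounded by the entries of $b+q$ and ${\bf D}^-$. By \eqref{eq:rho}, $\limsup_n\rho_{B_\theta}\le\theta^2\rho<1$.

\begin{lemma}\label{L.Zeros}
For each $\eta>0$ there are $r>1$ and $\epsilon>0$ such that, for all large $n$, we have $r\sqrt{\rho_{B_\theta}}\le1-\epsilon$ and $P^*(\Omega(r,\epsilon))\ge1-\eta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L.Det} and Montel's theorem, the $Z$ are tight under $P^*$ as random analytic functions on some disc of radius larger than one. Suppose the lemma fails. Then $P^*(\Omega(1+1/j,1/j))<1-\eta$ along some sequence $n_j\to\infty$. A subsequential limit $f$ then has a zero in $\{|z|\le1\}$ with probability at least $\eta$. We show that this is impossible.

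In setting (I), $Z(0)=1$ and $Z$ has no zeros in $\{|z|<1/\theta\}$, so Hurwitz's theorem applies.

In setting (II), put $t_{n,k}=\tr K^k-1$, so that $Z(z)=\exp(-\sum_kt_{n,k}z^k/k)$ near zero. Each $t_{n,k}$ is a fixed polynomial in the Taylor coefficients of $Z$. These variables therefore converge jointly with $Z$ to limits $t_k$, and $f=\exp(-\sum_kt_kz^k/k)$ near zero. It suffices to prove
\begin{equation}\label{eq:traces}
\sum_{k\ge1}\limsup_nE[1_{\mathcal A_n}|t_{n,k}|]<\infty .
\end{equation}
Indeed, Fatou's lemma then gives $\sum_k|t_k|<\infty$ almost surely, so $|f|$ is bounded below on the closed unit disc.

Write $\tr K^k$ as the sum, over cyclic sequences of tails $(e_1,\dots,e_k)$, of the weights $w=\prod_iK(e_i,e_{i+1})$. Consider a fixed pattern of coincidences, in one or two such sequences, that has $\ell$ distinct tails. Suppose some tail has two different predecessors. Keep the two corresponding factors of $B$, keep one incoming factor for each other tail, and bound the remaining factors by one. Summing over the tails and their paired heads shows that the pattern has expected contribution at most
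$$\frac{L^{\ell-2}\sum_eb(e)^2}{L(L-1)\cdots(L-\ell+1)}=o(1).$$
In all other patterns the sequences run around simple cycles, and these cycles are disjoint or identical.

Let $\Gamma_{\ell,j}$ be the sum of $w^j$ over sequences of $\ell$ distinct tails. We have shown that, for fixed $k$,
$$\tr K^k=\sum_{\ell\mid k}\Gamma_{\ell,k/\ell}+o(1)\quad\text{in }L^1.$$
Summing over the pairs (head, next tail) gives $E\Gamma_{\ell,2}\le\rho^\ell+o(1)$. It also gives $E\Gamma_{k,1}\to1$, since $k$ independent pairs with law $B(f,e)/L$ have distinct heads and distinct tails with probability tending to one. In $E\Gamma_{k,1}^2$, disjoint cycles contribute at most $1+o(1)$ and identical cycles contribute $kE\Gamma_{k,2}$. Hence
$$E(\Gamma_{k,1}-1)^2\le k\rho^k+o(1).$$
On $\mathcal A_n$ and for large $n$, every cycle has $w\le1/2$, so $\Gamma_{\ell,j}\le2^{2-j}\Gamma_{\ell,2}$ for $j\ge2$. The sum in \eqref{eq:traces} is thus at most
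$$\sum_k\sqrt{k\rho^k}+\sum_{\ell\ge1}\sum_{j\ge2}2^{2-j}\rho^\ell<\infty.\qedhere$$
\end{proof}

\subsection{Proof of Theorem~\ref{T.Main}}

We use the local convergence of the DCM in the following form \cite[Section~3]{O2}. Suppose the vertex attributes converge in $d_1$, and fix a depth. Then the marked in-neighborhoods of finitely many independent uniform vertices can be coupled with independent copies of the limiting tree. With probability tending to one they are isomorphic, and their marks are arbitrarily close. The root of the tree has mark $(\DD^-,\DD^+,Q)$, and the other nodes have marks distributed as $(\mathcal N,\mathcal D,\mathcal Q)$. Using two roots, the empirical law of any continuous function of the neighborhood converges weakly in probability.

\begin{prop}\label{P.Core}
In setting (I) or (II), suppose Assumption~\ref{A} and $(U_p)$ hold. Condition $(U_1)$ may be omitted in setting (I). Then $c\mapsto H_c$ is $d_p$-continuous on $[0,\theta]$, and
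$$\sup_{c\le\theta}d_p(H_{n,c},H_c)\to0,\qquad\sup_{c\le\theta}|\kappa_n(c)-\kappa_c|\to0$$
in $P^*$-probability.
\end{prop}

\begin{proof}
By Lemma~\ref{L.Zeros}, it is enough to make our estimates on an event $\Omega(r,\epsilon)$. There, \eqref{eq:series} gives for $c\le\theta$
\begin{equation}\label{eq:tail}
Y(c)-Y^{(k)}(c)=\sum_{l\ge k}(c/\theta)^l\big(cT_lb+(1-c)T_lq\big).
\end{equation}

\emph{Step 1: the coefficients.} Apply \eqref{eq:iso} with $h$ the indicator of the heads of dangling vertices. This gives
$$E\Big[1_\Omega\sup_{c\le\theta,\,k\ge0}\big(|\delta_n^{(k)}(c)-\delta_n|+|\delta_n(c)-\delta_n|\big)\Big]\le\frac{C(\|b\|_2+\|q\|_2)}L\to0 .$$
In particular, $\kappa_n(c)\to\kappa_c$ uniformly.

\emph{Step 2: finite depth.} Put $u_j=q(SB^\circ)^jSJ$ and $w_k=\one(SB^\circ)^kSJ$. Iterating the definition of $K_c$ gives
\begin{equation}\label{eq:finite}
Y^{(k)}(c)=\sum_{j<k}\big(1-c+c\delta_n^{(k-1-j)}(c)\big)c^ju_j+c^kw_k .
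\end{equation}
By local convergence, the joint empirical law of $({\bf Q},u_0,\dots,u_{k-1},w_k)$ converges weakly to that of the same path sums on the tree.

We claim that the convergence holds in $d_p$. Since $B^\circ\le B$,
$$0\le u_j\le\theta^{-j}T_jq+\one K^jSJ,\qquad 0\le w_k\le\one K^kSJ,\qquad \one K^jSJ={\bf D}^-+\sum_{l<j}\theta^{-l}T_lb .$$
It is therefore enough to check, for $u\in\{b,q\}$ and fixed $l$, that the coordinates of $|T_lu|^p$ are uniformly integrable in probability. The coordinates of $u^p$ are uniformly integrable, by $(U_p)$ or by Assumption~\ref{A}. Split $u$ at a level $t$. By Proposition~\ref{P.Lp}, or by \eqref{eq:two} when $p=1$,
$$n^{-1}E\big[1_\Omega\|T_l(u1(u>t))\|_p^p\big]\to0\quad\text{as }t\to\infty,$$
uniformly in $n$. For fixed $t$, the quantity $n^{-1}E[1_\Omega\|T_l(u1(u\le t))\|_{p'}^{p'}]$ is bounded, where $p'=2$ if $p<2$ and $p'=p+1/4$ otherwise. This proves the claim.

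Let $H_c^{(k)}$ be the law of \eqref{eq:limit} with $X_c^{(k)}$ in place of $X_c$. The coefficients in \eqref{eq:finite} converge uniformly in $c$ to continuous functions. Hence $c\mapsto H_c^{(k)}$ is $d_p$-continuous. Moreover, the empirical law of $\kappa_c{\bf Q}+(1-\kappa_c)(n/L)Y^{(k)}(c)$ converges to $H_c^{(k)}$ in $d_p$, uniformly in $c\le\theta$.

\emph{Step 3: truncation.} We show that for every $\eta>0$,
\begin{equation}\label{eq:trunc}
\lim_{k\to\infty}\limsup_nP^*\Big(\sup_{c\le\theta}n^{-1/p}\|Y(c)-Y^{(k)}(c)\|_p>\eta\Big)=0 .
\end{equation}
For $p>1$ this follows from \eqref{eq:tail}, Minkowski's inequality and Proposition~\ref{P.Lp}. For $p=1$ and $\theta<1$ it follows from $\|T_lu\|_1\le2\theta^l\|u\|_1$.

Let $p=\theta=1$, and suppose the uniform integrability in $(U_1)$ holds. Then $b\log^+b$ is uniformly integrable over the tails. By \eqref{eq:one}, for $k\ge1$,
$$\sum_{l\ge k}E[1_\Omega\|T_lb\|_1]\le CLr^{-k/2}+C\sum_eb(e)\log b(e)\,1(b(e)>r^k).$$
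By $\ell_1$ contraction,
$$(1-c)\sum_{l\ge k}c^l\|T_lq\|_1\le\|(q-\one)K^k\|_1.$$
The right side is controlled by \eqref{eq:one} with $J$ the identity matrix. Together these bounds give \eqref{eq:trunc}.

Finally, let $p=\theta=1$ and $\delta>0$. Both $Y(c)$ and $Y^{(k)}(c)$ are nonnegative with coordinate sum $L$. By \eqref{eq:finite}, the identity $x=aq+cxSB^\circ$ and Step 1, both dominate
$$(1-c+c\delta-o_{P^*}(1))\sum_{j<k}c^ju_j,$$
uniformly in $c$. Step 2 gives $\|u_j\|_1/L\to(1-\delta)^j$, so this vector has coordinate sum $L(1-c^k(1-\delta)^k-o_{P^*}(1))$. Hence
$$\sup_c\|Y(c)-Y^{(k)}(c)\|_1/L\le2(1-\delta)^k+o_{P^*}(1),$$
and \eqref{eq:trunc} follows.

\emph{Step 4: conclusion.} By \eqref{eq:R} and Steps 1--3, for every $\eta>0$,
$$\lim_{k\to\infty}\limsup_nP^*\Big(\sup_{c\le\theta}d_p(H_{n,c},H_c^{(k)})>\eta\Big)=0.$$
The laws $H_c^{(k)}$ are deterministic, so they form a Cauchy sequence in $d_p$, uniformly in $c$. Their limit is $H_c$, since $X_c^{(k)}\to X_c$ almost surely. The proposition follows.
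\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Main}]
Case (i) is Proposition~\ref{P.Core} in setting (I). Case (iii) follows from setting (II) and \eqref{eq:acyclic}.

For case (ii), let $\mathcal C$ be the set of vertices on closed cycles. Suppose $D_i^+=1$, and reveal the path leaving $i$ until it repeats a vertex or reaches a vertex of out-degree other than one. At each step, the odds of landing at $i$ against landing at a vertex of the latter kind are $D_i^-$ to $(1-\mu_n)L$. Hence
$$P(i\in\mathcal C)\le\frac{D_i^-}{(1-\mu_n)L}.$$
So $E|\mathcal C|$ is bounded. By uniform integrability of $D_\xi^-$ and tightness of $Q_\xi$, the sum $\sum_{i\in\mathcal C}(D_i^-+Q_i)$ is tight.

Condition on the edges of the closed cycles, and assume that this sum is at most a constant $\Lambda$. Delete those edges, and mark the quantities of the resulting graph with a prime. That graph is a DCM conditioned to have no closed cycle. Its degree sequence satisfies Assumption~\ref{A} with the same limit. It also satisfies $(U_p)$; for $p=1$, note that $\delta_n'=\delta_n+O(1/n)$ and $\log Q_i\le\log n$. Proposition~\ref{P.Core} applies along every sequence of such conditionings. Therefore, uniformly over them,
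\begin{equation}\label{eq:prime}
\sup_{c\le1}d_p(H'_{n,c},H_c)\xrightarrow{P}0,\qquad \sup_{c\le1}|\kappa'_n(c)-\kappa_c|\xrightarrow{P}0 .
\end{equation}

For $c<1$, let $\beta(c)=n^{-1}\sum_{i\in\mathcal C}R_i(c)$. The chain $\bar M$ cannot leave $\mathcal C$. So $\beta(c)$ is the probability, given the graph, that this chain, started from ${\bf Q}/n$, hits $\mathcal C$ within a geometric number of steps of mean $c/(1-c)$. In particular, $\beta$ is increasing in $c$.

By \eqref{eq:acyclic}, we may drop the conditioning on the absence of further closed cycles at the cost of a constant factor. Reveal the remaining pairing along the walk. During the first $L/4$ steps, each jump from a dangling vertex and each newly paired tail leads into $\mathcal C$ with probability at most $C\Lambda/n$. The same holds for the starting point. The walk thus hits $\mathcal C$ within $j$ steps with probability at most $C\Lambda(j+1)/n$; for $j>L/4$ this bound is trivial. Consequently,
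\begin{equation}\label{eq:beta}
E\,\beta(c_n)\le\frac{C\Lambda}{n(1-c_n)}.
\end{equation}

Put ${\bf W}={\bf Q}(I-cM)^{-1}$ and ${\bf W}'={\bf Q}(I-cM')^{-1}$. These vectors agree outside $\mathcal C$, and ${\bf W}\ge{\bf W}'$. Hence
\begin{equation}\label{eq:lambda}
\lambda:=\av{{\bf W}'}/\av{{\bf W}}\in[1-\beta(c),1],
\end{equation}
and ${\bf R}(c)-\lambda{\bf R}'(c)$ is nonnegative with coordinate sum at most $n\beta(c)$. For all $c\le c_n$ we obtain
$$n^{-1/p}\|{\bf R}(c)-{\bf R}'(c)\|_p\le\beta(c_n)\,n^{-1/p}\|{\bf R}'(c)\|_p+n^{1-1/p}\beta(c_n).$$
By \eqref{eq:prime}, \eqref{eq:beta} and $n^{1/p}(1-c_n)\to\infty$, the right side tends to zero in probability, uniformly in $c$. Letting $\Lambda\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C.Gen}]
Discarding paths longer than $k$ changes the ranks by $O(c^k)$ in mean absolute value, both on the graph and on the tree \cite[Section~6.1]{O}. Local convergence then gives weak convergence in probability.

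In absolute value, the ranks are at most $(|{\bf Q}|+\one)(I-cM)^{-1}$. This vector is at most a constant times the PageRank vector with personalization proportional to $|{\bf Q}|+\one$. Theorem~\ref{T.Main}(i), applied to that vector, gives uniform integrability of the $p$th powers.
\end{proof}

\subsection{Proof of Theorem~\ref{T.Converse}}

\begin{proof}[Proof of (a)]
Convergence in $d_p$ makes the coordinates of ${\bf R}(c)^p$ uniformly integrable in probability. Since ${\bf R}(c)\ge(1-c){\bf Q}$, the variables $Q_\xi^p$ are uniformly integrable.

Next, ${\bf R}(c)\ge c(1-c)\,gSJ$, where $g(e)=1\wedge(Q_{v(e)}/D^+_{v(e)})$. Because $\nu>0$, $\av g$ has a positive limit. The variable $(gSJ)_i$ has mean $\av gD_i^-$ and variance at most $D_i^-$. So for some $\eta>0$ we have $P(R_i(c)<\eta D_i^-)\le C/D_i^-$. By Markov's inequality, for large $t$, with probability at least $1/2$,
$$\sum_iR_i(c)^p1(R_i(c)>\eta t)\ge\frac{\eta^p}2\sum_i(D_i^-)^p1(D_i^->t).$$
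Hence $(D_\xi^-)^p$ is uniformly integrable.
\end{proof}

\begin{proof}[Proof of (b)]
Each map $c\mapsto H_{n,c}$ is $d_1$-continuous on $[0,1]$. So is their uniform limit, and the family $\{H_c\}$ is therefore uniformly integrable. It follows that, uniformly in $c$, sets of $o(n)$ vertices carry total rank $o_P(n)$. We assume that $(U_1)$ fails and construct a set that violates this.

Let $e_0,e_1,\dots$ be independent tails, where $e_0$ has law $q/L$ and the others have law $b/L$. Write $\chi(e)=\log b(e)$ and $\chi=\chi(e_1)$. Let $\bar h\ge1$ bound $E\log D^+_{v(e_1)}$ for all $n$, and put $a=1/(4\bar h)$. Along a subsequence there are $\eta>0$ and $t_n\to\infty$, with $t_n\le\frac14\log L$, such that $E[\chi1(\chi>t_n)]\ge\eta$. Also $P(\chi>t_n)\to0$. Define
$$G(T)=\sum_{j=0}^{T-1}P(\chi>t_n,\ a\chi\ge j),\qquad g=\min(a\eta,1/40).$$
We have $G(\infty)\ge a\eta$ and $\chi\le\log L$. So the least $T$ with $G(T)\ge g$ satisfies
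$$T\le a\log L+1,\qquad T\to\infty,\qquad G(T)=g+o(1).$$

Let $\mathcal S$ be the set of tails that can be reached from some $e$ with $\chi(e)>t_n$, by a path of at most $a\chi(e)$ steps whose $K$-probability is at least $\exp(-\chi(e)/2)$. For each $e$ and each length there are at most $\exp(\chi(e)/2)$ such paths. Thus
$$|\mathcal S|\le\sum_{e:\chi(e)>t_n}b(e)\,(a\chi(e)+1)\exp(-\chi(e)/2)=o(L).$$

Run the chain $K$ from $q/L$ for $2T$ steps, revealing the pairing as it goes. Couple it with $(e_i)$ by drawing the heads with replacement, so that the two agree unless a head or a tail repeats. A tail with $b(e)>\sqrt L$ is counted in at least $T/2$ terms of $G(T)$. Such tails therefore have total $b/L$-mass at most $2G(T)/T$. The coupling fails with probability at most
$$\frac{(2T+1)^2}L+2T^2\sum_e\frac{b(e)^2}{L^2}+2T\sum_e\frac{q(e)b(e)}{L^2}\le8g^2+o(1).$$

Fix $l\in[T,2T]$. For $0\le j<T$, let $E_j'=\{\chi(e_{l-j})>t_n,\ a\chi(e_{l-j})\ge j\}$, and let
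$$E_j=E_j'\cap\Big\{\sum_{i=l-j+1}^l\log D^+_{v(e_i)}\le\chi(e_{l-j})/2\Big\}.$$
Markov's inequality gives $P(E_j)\ge P(E'_j)/2$. The $E'_j$ are independent, so Bonferroni's inequality gives $P(\bigcup_jE_j)\ge g/2-g^2/2-o(1)$. If this union occurs and the coupling holds, the chain is in $\mathcal S$ at time $l$. For large $n$ this has probability at least $g/4$.

Take $c=1-1/T$. Then $(1-c)\sum_{l=T}^{2T}c^{l+1}\to e^{-1}-e^{-2}>1/5$. So the $o(n)$ vertices to which the tails of $\mathcal S$ lead have expected total rank at least $gn/20$. The total rank of all vertices is $n$, so this is a contradiction.
\end{proof}

\begin{proof}[Proof of (c)]
Otherwise there is a constant $C_1$ such that $c:=1-C_1n^{-1/p}\le c_n$ along a subsequence. Since $\delta>0$, we have $\mu<1$. By Proposition~\ref{P.Core}, the laws $H_c$ have uniformly integrable $p$th powers. The assumed convergence then forces $n^{-1/p}\max_iR_i(c)\xrightarrow{P}0$.

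For small $\eta>0$, consider the number of loops at vertices with $D_i^+=1$ and $Q_i\ge\eta$. Its mean is bounded below and its second moment is bounded above. So such a loop exists, at a vertex $i$ say, with probability bounded below. We use the notation of the proof of Theorem~\ref{T.Main}(ii), with $\Lambda$ large.

Since $\kappa_c\ge\delta/2$, \eqref{eq:prime} gives $\av{{\bf W}'}=1/\kappa_n'(c)\le3/\delta$ with high probability. Also $W_i\ge\eta/(1-c)$. If $\beta(c)\le1/2$, then \eqref{eq:lambda} gives $R_i(c)\ge\eta\delta n^{1/p}/(6C_1)$. If $\beta(c)>1/2$, some vertex of $\mathcal C$ has rank at least $n/(2\Lambda)$. Either case is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{T.Power}}

\begin{proof}
By \eqref{eq:acyclic} and Lemma~\ref{L.Zeros}, we may work on an event $\Omega$. Put $\Sigma(u)=\sum_k|T_ku|$, coordinatewise. By \eqref{eq:tail},
$$\sup_{c\le\theta}|Y(c)-{\bf D}^-|\le\Sigma(b)+\Sigma(q).$$
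Let $u\in\{b,q\}$. We have $u(e)\le C(D^-_{v(e)}+Q_{v(e)})/D^+_{v(e)}$. For $t\ge1$ it follows that
$$\#\{e:u(e)>t\}\le\frac Ct\sum_i(D_i^-+Q_i)1(D_i^-+Q_i>t/C)\le Cnt^{-\alpha}.$$
Fix $p_0\in(1,\alpha\wedge2)$. Let $p_1=2$ if $\alpha<2$, and $p_1=\alpha+1/8$ otherwise. Proposition~\ref{P.Lp} and Minkowski's inequality give
\begin{align}
E\big[1_\Omega\|\Sigma(u1(u>t))\|_{p_0}^{p_0}\big]&\le Cnt^{p_0-\alpha},\label{eq:big}\\
E\big[1_\Omega\|\Sigma(u1(u\le t))\|_{p_1}^{p_1}\big]&\le Cnt^{p_1-\alpha}.\notag
\end{align}
In the second line, when $\alpha\ge2$, we used $\sum_a\sigma_a^{\alpha-1/8}\le Cn$ and $\av{u^21(u\le t)}\le C(1+\log t)$. Together with \eqref{eq:R}, these bounds yield
$$E\Big[1_\Omega\#\{i:\sup_{c\le\theta}R_i(c)>t\}\Big]\le Cnt^{-\alpha},\qquad t\ge1.$$
Part (a) follows from Markov's inequality, with $t$ a large multiple of $(n/j)^{1/\alpha}$.

For (b), put $t=(n/j)^{1/\alpha}$, which tends to infinity. Let $\mathcal I$ be a set of $2j$ vertices with in-degree at least $c_0t$. Split $u=u'+u''$ at the level $At$, where $A$ is a large constant and $u''$ is the upper part. By \eqref{eq:big}, the expected number of vertices with $\Sigma(u'')_i>c_0t/8$ on $\Omega$ is at most $CjA^{p_0-\alpha}$. By \eqref{eq:iso}, for $i\in\mathcal I$,
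$$P\big(\Omega,\ \Sigma(u')_i>D_i^-/8\big)\le\frac{C\av{(u')^2}}{D_i^-}\le\frac{C(At)^{2-p_0}}{t}\to0 .$$
Letting $n\to\infty$ and then $A\to\infty$, we find that, outside an event of arbitrarily small probability, at least $j$ vertices of $\mathcal I$ satisfy $Y_i(c)\ge D_i^-/2$ for all $c\le\theta$. Since $1-\kappa_n(c)\ge c\nu_n/2$, part (b) follows from \eqref{eq:R}.
\end{proof}

\end{document}
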